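\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{{\bf P}}
\newcommand{\I}{{\bf I}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\SSR}{{\mathcal S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\begin{center}
  \Large\textbf{Convolutions of subexponential distributions\\
  via Fatou's lemma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\noindent
  The tail of a sum of independent heavy-tailed random variables is
  commonly approximated by the sum of their tails. Foss, Korshunov and
  Zachary justified this approximation for summands controlled by a
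  common subexponential distribution. We derive their theorem, in its
  original generality, from one identity and Fatou's lemma. We also
  give short proofs of their theorems on tail equivalence and on closure.

  \vskip 0.2cm
  \noindent
  {\it Short title.\/} Convolutions via Fatou's lemma.
\end{quotation}

\section{Introduction}

In models of queues and of insurance risk, a rare event is often that
of a sum of independent inputs exceeding a high level. When the inputs
are heavy-tailed, one expects a single large input to be responsible,
so that the tail of the sum is close to the sum of the tails. For two
identically distributed inputs this is the defining property of a
subexponential distribution. In practice the inputs have different
distributions, some of them irregular, and the property has to be
carried over from a reference distribution to the others.

A general result of this kind is the main theorem of Foss, Korshunov
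and Zachary \cite[Theorem~15]{FKZ}, together with its companion
\cite[Theorem~17]{FKZ}. It contains classical results of Embrechts,
Goldie and Veraverbeke \cite{EGV}, Embrechts and Goldie
\cite{EG80,EG82} and Kl\"uppelberg \cite{K}. Our purpose is to give it
a simpler proof. The theorems below are all known, and our contribution
lies in the arguments.

The simplest earlier proof of which we know is the one in \cite{FKZ},
whose method is also used in \cite{book,MW,XFW}. It constructs a
slowly growing threshold $h(x)$ and cuts the convolution into three
parts. Two parts are evaluated using the insensitivity of the tails to
shifts by $h(x)$. The third, in which both summands exceed $h(x)$, is
compared with the corresponding part for the reference distribution.
This in turn is shown to be negligible by a criterion for
subexponentiality from \cite{AFK}.

Our approach is to compare the errors of approximation themselves. The
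normalised error is, up to $o(1)$, the integral of a function which
tends pointwise to zero. The corresponding function for the reference
distribution supplies a majorant, and Fatou's lemma then allows us to
replace one factor of the convolution. By symmetry we may replace the
other. There is no threshold to construct, no three-part decomposition
and no auxiliary criterion. Subexponentiality is used once, in the
form in which it is defined.

Section~\ref{sec:basic} contains this replacement argument,
Lemma~\ref{lem:key}, and a second, independent lemma. In
Section~\ref{sec:long} the second lemma gives the two theorems of
\cite{FKZ} on the preservation of tail equivalence. The main results,
Theorems~\ref{thm:main} and~\ref{thm:sub}, are in
Section~\ref{sec:subexp}; they depend on Lemma~\ref{lem:key} alone. In
Section~\ref{sec:closure} we deduce from them the closure theorem of
\cite{FKZ}. The only outside results used in the proofs are Fatou's
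lemma and the bounded convergence theorem. Results of \cite{FKZ} are
numbered as in its arXiv version.

For background on heavy tails we refer to Embrechts et al.\ \cite{EKM}
and Foss et al.\ \cite{book}.

\section{Basic results}
\label{sec:basic}

Distributions are probability measures on $\R$, and limits are taken
as $x\to\infty$ unless otherwise stated. The tail of a finite measure
$F$ is $\ov F(x)=F(x,\infty)$. The measure is \emph{long-tailed} if
$\ov F$ is everywhere positive and $\ov F(x-y)\sim\ov F(x)$ for each
$y\in\R$, and $\LL$ denotes the class of long-tailed distributions. We
call $F$ and $G$ \emph{tail equivalent} if $\ov F(x)\sim\ov G(x)$, and
\emph{weakly tail equivalent} if each tail is $O(\cdot)$ of the other.
It is immediate that positive linear combinations of long-tailed
measures are long-tailed, as is any measure tail equivalent to a
long-tailed one.

For $F\in\LL$, let $\A_F$ be the class of distributions $G$ such that
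\begin{equation}\label{eq:A}
  \ov G(x)=O(\ov F(x))
  \quad\mbox{and}\quad
  \ov G(x-y)-\ov G(x)=o(\ov F(x))\quad\mbox{for each }y\in\R.
\end{equation}
This class contains $F$, and indeed every $G\in\LL$ with
$\ov G(x)=O(\ov F(x))$. Under the first condition in \eqref{eq:A}, the
second says exactly that $F+G$ is long-tailed, because $\ov F+\ov G$
has the same order as $\ov F$ and the increments of $\ov F$ are
$o(\ov F(x))$. Also, since $\ov F$ is positive and non-increasing, the
first condition is equivalent to a bound $\ov G\le C\ov F$ on the
whole of $\R$.

The error which we wish to estimate is
\[
  \Delta_{G,H}(x)=\ov{G*H}(x)-\ov G(x)-\ov H(x),
\]
and is symmetric in $G$ and $H$. The following lemma does all the work
for the main theorem.

\begin{lemma}\label{lem:key}
  Let $F\in\LL$ and $G,H\in\A_F$. If $\Delta_{F,H}(x)=o(\ov F(x))$,
  then $\Delta_{G,H}(x)=o(\ov F(x))$.
\end{lemma}

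\begin{proof}
  Choose $C$ with $\ov G\le C\ov F$ and $\ov H\le C\ov F$ on $\R$, and
  put
  \[
    r_G(x,y)=\frac{\ov G(x-y)\,\I\{y\le x\}-\ov G(x)}{\ov F(x)}.
  \]
  For independent $\xi$ and $\eta$ with distributions $G$ and $H$,
  \[
    \Pr(\xi+\eta>x)
    =\Pr(\xi+\eta>x,\ \eta\le x)+\Pr(\eta>x)-\Pr(x<\eta\le x-\xi),
  \]
  that is,
  \[
    \frac{\Delta_{G,H}(x)}{\ov F(x)}
    =\int_\R r_G(x,y)\,H(dy)
    -\int_{(-\infty,0)}\frac{H(x,x-u]}{\ov F(x)}\,G(du).
  \]
  The last integrand lies in $[0,C]$ and tends to zero for each $u$,
  as $H\in\A_F$. So, by bounded convergence,
  \begin{equation}\label{eq:id}
    \frac{\Delta_{G,H}(x)}{\ov F(x)}=\int_\R r_G(x,y)\,H(dy)+o(1).
  \end{equation}
  The same holds with $F$ in place of $G$, and the hypothesis therefore
  reads $\int r_F\,dH\to0$.

  By \eqref{eq:A}, both $r_G$ and $r_F$ tend to zero for each $y$, and
  $\ov G\le C\ov F$ gives $|r_G|\le C(r_F+2)$. Fatou's lemma, applied
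  to the non-negative functions $C(r_F+2)-|r_G|$, yields
  \[
    2C\le\liminf_{x\to\infty}\int\bigl(C(r_F+2)-|r_G|\bigr)\,dH
    =2C-\limsup_{x\to\infty}\int|r_G|\,dH.
  \]
  Thus $\int|r_G|\,dH\to0$, and \eqref{eq:id} completes the proof.
\end{proof}

\begin{remark}
  The last step is the usual proof of the dominated convergence theorem
  with a varying majorant, known as Pratt's lemma \cite{Pratt}. That
  lemma is a familiar tool for heavy tails; see, for example, its use
  for randomly weighted sums in \cite{HM}. Splitting a convolution tail
  at $\eta=x$ is also classical, and changing one factor at a time is
  the idea behind \cite[Lemma~4]{FKZ}, where it is applied to truncated
  convolutions. The point here is that these devices can be applied
  directly to the signed error $\Delta_{G,H}$.
\end{remark}

The rest of this section is not needed for the main theorem. The second
lemma rests on the observation that the ratio of two equivalent tails
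tends to one at \emph{both} ends of the line.

\begin{lemma}\label{lem:equiv}
  Let $F_1$, $F_2$ and $G$ be distributions with
  $\ov{F_1}(x)\sim\ov{F_2}(x)$. If $G(x-b,x+b]=o(\ov{F_1*G}(x))$ for
  each $b>0$, then $\ov{F_1*G}(x)\sim\ov{F_2*G}(x)$.
\end{lemma}

\begin{proof}
  Let $\varepsilon>0$. Since $\ov{F_2}(t)/\ov{F_1}(t)\to1$ as
  $t\to\pm\infty$, there is $b>0$ such that
  \[
    |\ov{F_2}(t)-\ov{F_1}(t)|\le\varepsilon\ov{F_1}(t)+\I\{-b\le t<b\}
    \quad\mbox{for all }t\in\R.
  \]
  Setting $t=x-y$ and integrating with respect to $G(dy)$, we obtain
  \[
    |\ov{F_2*G}(x)-\ov{F_1*G}(x)|
    \le\varepsilon\ov{F_1*G}(x)+G(x-b,x+b]
    =(\varepsilon+o(1))\ov{F_1*G}(x).\qedhere
  \]
\end{proof}

We also record a crude lower bound. Given distributions $F$ and $G$,
choose $a$ so that $\ov F(-a)$ and $\ov G(-a)$ are at least $1/2$. If
one summand exceeds $x+a$ and the other exceeds $-a$, their sum exceeds
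$x$. Hence
\begin{equation}\label{eq:lower}
  \ov{F*G}(x)\ge\tfrac12\max\bigl(\ov F(x+a),\ov G(x+a)\bigr)
  \ge\tfrac14\,\ov{F+G}(x+a).
\end{equation}

\section{Convolutions of long-tailed distributions}
\label{sec:long}

The next two theorems contain Theorems~5 and~6 of \cite{FKZ}
respectively. The second is due to Cline \cite{Cline} when all four
distributions are long-tailed. For a related result, in which it is the
convolution that is assumed long-tailed, see Xu et al.\ \cite{XFW}.

\begin{theorem}\label{thm:one}
  Let $F_1$, $F_2$ and $G$ be distributions with
  $\ov{F_1}(x)\sim\ov{F_2}(x)$. If either $G$ or $F_1+G$ is
  long-tailed, then $\ov{F_1*G}(x)\sim\ov{F_2*G}(x)$.
\end{theorem}

\begin{proof}
  Let $\mu$ be whichever of $G$ and $F_1+G$ is assumed long-tailed. By
  \eqref{eq:lower}, $\ov\mu(x)\sim\ov\mu(x+a)\le4\,\ov{F_1*G}(x)$. So,
  for each $b>0$,
  \[
    G(x-b,x+b]\le\mu(x-b,x+b]=o(\ov\mu(x))=o(\ov{F_1*G}(x)),
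  \]
  and Lemma~\ref{lem:equiv} applies.
\end{proof}

\begin{theorem}\label{thm:two}
  Let $F_1$, $F_2$, $G_1$ and $G_2$ be distributions with
  $\ov{F_1}(x)\sim\ov{F_2}(x)$ and $\ov{G_1}(x)\sim\ov{G_2}(x)$, and
  let $F_1+G_1$ be long-tailed. Then
  $\ov{F_1*G_1}(x)\sim\ov{F_2*G_2}(x)$.
\end{theorem}

\begin{proof}
  The measure $F_2+G_1$ is tail equivalent to $F_1+G_1$, and so is
  long-tailed. Two applications of Theorem~\ref{thm:one} give
  $\ov{F_1*G_1}(x)\sim\ov{F_2*G_1}(x)\sim\ov{F_2*G_2}(x)$.
\end{proof}

As in \cite{FKZ}, comparing a distribution with its translates now
gives the following closure property. The case $G\in\LL$ is due to
Embrechts and Goldie \cite{EG80}.

\begin{corollary}
  If $F\in\LL$ and $G$ is a distribution for which $F+G$ is
  long-tailed, then $F*G\in\LL$.
\end{corollary}

\begin{proof}
  For fixed $y$, apply Theorem~\ref{thm:one} with $F_1=F$ and
  $\ov{F_2}(x)=\ov F(x-y)$.
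\end{proof}

\section{Convolutions of subexponential distributions}
\label{sec:subexp}

A distribution $F$ on $\R$ is \emph{subexponential}, written
$F\in\SSR$, if $F\in\LL$ and $\ov{F*F}(x)\sim2\ov F(x)$. The class was
introduced by Chistyakov \cite{Ch} on the positive half-line, where the
second condition implies the first. In our notation the second
condition is $\Delta_{F,F}(x)=o(\ov F(x))$.

We can now prove the main theorem, \cite[Theorem~15]{FKZ}. By the
comments following \eqref{eq:A}, its hypothesis on $G_k$ is precisely
that $G_k\in\A_F$.

\begin{theorem}\label{thm:main}
  Let $F\in\SSR$. For $k=1,\dots,n$, let $G_k$ be a distribution with
  $\ov{G_k}(x)=O(\ov F(x))$ for which $F+G_k$ is long-tailed. Then
  $G_1*\dots*G_n\in\A_F$ and
  \begin{equation}\label{eq:main}
    \ov{G_1*\dots*G_n}(x)=\ov{G_1}(x)+\dots+\ov{G_n}(x)+o(\ov F(x)).
  \end{equation}
\end{theorem}

\begin{proof}
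  Let $G,H\in\A_F$. Since $\Delta_{F,F}(x)=o(\ov F(x))$,
  Lemma~\ref{lem:key} gives $\Delta_{H,F}(x)=o(\ov F(x))$. As
  $\Delta_{H,F}=\Delta_{F,H}$, the same lemma then gives
  $\Delta_{G,H}(x)=o(\ov F(x))$, that is,
  \[
    \ov{G*H}(x)=\ov G(x)+\ov H(x)+o(\ov F(x)).
  \]
  Each of the three terms on the right is $O(\ov F(x))$ and, because
  $F\in\LL$, changes by $o(\ov F(x))$ under a fixed shift of $x$. Hence
  $G*H\in\A_F$, and the theorem follows by induction on $n$.
\end{proof}

The companion result is \cite[Theorem~17]{FKZ}. We omit the assumption
$G_1\in\LL$ made there, which is implied by the others.

\begin{theorem}\label{thm:sub}
  In the setting of Theorem~{\rm\ref{thm:main}}, let $G_1$ be weakly
  tail equivalent to $F$. Then $G_1*\dots*G_n$ is subexponential and
  weakly tail equivalent to $F$.
\end{theorem}

\begin{proof}
  Put $K=G_1*\dots*G_n$. By Theorem~\ref{thm:main}, $K\in\A_F$ and
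  $\ov K(x)\ge\ov{G_1}(x)+o(\ov F(x))$. Thus $K$ is weakly tail
  equivalent to $F$, and $o(\ov F(x))$ may be replaced by
  $o(\ov K(x))$. With this replacement, \eqref{eq:A} says that
  $K\in\LL$, and \eqref{eq:main} for the pair $K,K$ says that
  $\ov{K*K}(x)\sim2\ov K(x)$.
\end{proof}

Kl\"uppelberg's theorem, which in \cite{FKZ} is proved first and then
used to obtain Theorem~\ref{thm:sub}, is here just the case $n=1$.

\begin{corollary}[Kl\"uppelberg \cite{K}]\label{cor:K}
  A long-tailed distribution which is weakly tail equivalent to a
  subexponential distribution is itself subexponential.
\end{corollary}

The pair $F,G$ in Theorems~\ref{thm:main} and~\ref{thm:sub} gives
\cite[Corollary~18]{FKZ}, which extends results of \cite{EG80} (for
$G\in\LL$) and of \cite{EGV} (for $\ov G(x)=o(\ov F(x))$).

\begin{corollary}
  If $F\in\SSR$ and $G\in\A_F$, then $F*G\in\SSR$ and
  $\ov{F*G}(x)\sim\ov F(x)+\ov G(x)$.
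\end{corollary}

Finally, any $G$ for which $\ov G(x)/\ov F(x)$ has a finite limit
satisfies \eqref{eq:A}. The two theorems therefore also contain the
following standard result, which originates in \cite{EG82}.

\begin{corollary}
  Let $F\in\SSR$ and let $\ov{G_k}(x)/\ov F(x)\to c_k\in[0,\infty)$ for
  $k=1,\dots,n$. Then $\ov{G_1*\dots*G_n}(x)/\ov F(x)\to c_1+\dots+c_n$,
  and the convolution is subexponential whenever this limit is positive.
\end{corollary}

\section{Closure properties of the subexponential class}
\label{sec:closure}

The convolution of two subexponential distributions need not be
subexponential, as Leslie \cite{Leslie} showed. The following theorem,
\cite[Theorem~20]{FKZ}, describes when it is. The equivalence of
(i)--(iii) goes back to Embrechts and Goldie \cite{EG80}. We obtain it
by choosing the reference distribution in Theorem~\ref{thm:main} in two
ways, as the mixture and as the convolution itself. Condition~(iv) was
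introduced in \cite{FKZ}. Its statement involves a threshold $h$, and
we connect it to (i) by the argument given there.

\begin{theorem}\label{thm:closure}
  Let $\xi$ and $\eta$ be independent, with distributions
  $F,G\in\SSR$, and let $0<p<1$. Let $h$ be a function such that
  $h(x)\le x/2$, $h(x)\to\infty$, $\ov F(x\pm h(x))\sim\ov F(x)$ and
  $\ov G(x\pm h(x))\sim\ov G(x)$. Each of the following statements
  implies the other three:

  {\rm(i)} $\ov{F*G}(x)\sim\ov F(x)+\ov G(x)$;

  {\rm(ii)} $F*G\in\SSR$;

  {\rm(iii)} $pF+(1-p)G\in\SSR$;

  {\rm(iv)} $\Pr(\xi+\eta>x,\ \xi>h(x),\ \eta>h(x))
  =o(\ov F(x)+\ov G(x))$.
\end{theorem}

\begin{proof}
  Write $q=1-p$, $M=pF+qG$ and $K=F*G$, and note that $M\in\LL$.

  (i)$\Rightarrow$(iii). Expanding $M*M$, we find
  \[
    \ov{M*M}=p^2\,\ov{F*F}+2pq\,\ov K+q^2\,\ov{G*G}
    \sim2p^2\ov F+2pq(\ov F+\ov G)+2q^2\ov G=2\ov M.
  \]

  (iii)$\Rightarrow$(ii). Here $F,G\in\A_M$, so
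  Theorem~\ref{thm:main} gives $\ov K=\ov F+\ov G+o(\ov M)$. Hence $K$
  is long-tailed and weakly tail equivalent to $M$, and
  Corollary~\ref{cor:K} applies.

  (ii)$\Rightarrow$(i). By \eqref{eq:lower} and the long-tailedness of
  $F$ and $G$, we have $F,G\in\A_K$. Theorem~\ref{thm:main} gives
  $\ov K=\ov F+\ov G+o(\ov K)$, which is (i).

  (i)$\Leftrightarrow$(iv). Write $h$ for $h(x)$. The bounds
  \[
    \ov F(x+h)\,G[-h,h]\le\Pr(\xi+\eta>x,\ \eta\le h)\le\ov F(x-h)
  \]
  show that the middle term is asymptotic to $\ov F(x)$. Likewise
  $\Pr(\xi+\eta>x,\ \xi\le h)\sim\ov G(x)$. Since $h\le x/2$, these two
  events and the event in (iv) partition $\{\xi+\eta>x\}$. The
  probability in (iv) therefore equals
  $\Delta_{F,G}(x)+o(\ov F(x)+\ov G(x))$.
\end{proof}

\begin{remark}
  Only the implication (i)$\Rightarrow$(iii) used more about $F$ and
  $G$ than that they are long-tailed. For $F,G\in\LL$, condition (ii)
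  still gives (i), hence the weak tail equivalence of $M$ and $K$, and
  hence (iii) by Corollary~\ref{cor:K}. Thus (ii) and (iii) are
  equivalent for all $F,G\in\LL$, a result of Leipus and \v{S}iaulys
  \cite{LS}.
\end{remark}

\end{document}
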